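\documentclass[fontsize=11pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.7cm,top=3cm,right=2.8cm,bottom=4cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\ang}[1]{\left\langle #1 \right\rangle}

\begin{document}

\title{A direct proof of the duality for increasing convex functionals with
countably many marginal constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of the theorem of Bartl, Cheridito, Kupper and Tangpi
that an increasing convex functional with tight marginal constraints on a countable
product of metric spaces has a max-representation by countably additive measures.
A maximizer is obtained from a subgradient by an explicit formula, and the constraints
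serve only to compute its total mass. Continuity from above, Dini's lemma and the
Daniell--Stone theorem are not needed. The conditions for extending the representation
to upper semicontinuous functions are read off from a single identity, whose proof
requires no compactness of sets of measures.
\end{abstract}

\section{Introduction}

Let $X=\prod_n X_n$ be a countable product of metric spaces and $\phi$ a real-valued
increasing convex functional on the bounded Borel functions on $X$. Suppose that
$\phi(f)\le\sum_n\phi_n(g_n)$ as soon as $f$ is dominated by a sum $\sum_n g_n(x_n)$ of
non-negative bounded Borel functions, where the $\phi_n$ are tight functionals on the
factors. Bartl, Cheridito, Kupper and Tangpi \cite[Theorem 2.1]{BCKT} proved that then
\begin{equation}\label{rep}
\phi(f)=\max_{\mu\in ca^+}\big(\ang{f,\mu}-\phi^*_{C_b}(\mu)\big)
\end{equation}
for every $f$ in the space $C_b$ of bounded continuous functions. Here $ca^+$ stands for
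the finite Borel measures on $X$, $\ang{f,\mu}:=\int f\,d\mu$ and
\[
\phi^*_{C_b}(\mu):=\sup_{g\in C_b}\big(\ang{g,\mu}-\phi(g)\big).
\]
In \cite[Theorem 2.2]{BCKT} they determined when \eqref{rep} remains valid for upper
semicontinuous $f$, and they went on to deduce transport and martingale transport
dualities with countably many marginals. The purpose of this note is to give simpler
proofs of these two theorems under the original hypotheses.

The proof of \eqref{rep} in \cite{BCKT} first shows, by Dini's lemma and two convexity
estimates, that $\phi$ is continuous from above. Then it applies the Daniell--Stone
theorem to a subgradient. Related results in \cite{CKT,BCK} also pass through continuity
from above and the Daniell--Stone theorem; for the earlier case of tight convex risk
measures, see \cite[Proposition 4.30]{FS}. On Polish spaces, Delbaen \cite{Del} obtains a
sup-representation under a weaker assumption from a compactification and Baire's theorem,
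and attainment from Prokhorov's theorem. Upper semicontinuous functions are handled in
\cite{BCKT,BCK} by a second, longer argument. It combines a growth estimate for
$\phi^*_{C_b}$ and compactness of its level sets with the extraction of convergent
maximizers \cite{BCKT} or a minimax theorem \cite{BCK}.

Our argument rests on two observations. First, a subgradient $\psi$ of $\phi$ at $f\in C_b$
can be evaluated on indicator functions, and so a maximizer can be written down:
\begin{equation}\label{mu}
\mu(A):=\inf\Big\{\sum_{i\ge1}\psi(1_{O_i}) :
O_1,O_2,\dots\text{ open},\ A\subseteq\bigcup_{i\ge1}O_i\Big\}.
\end{equation}
For any positive linear $\psi$, this is a Borel measure lying below $\psi$ on non-negative
continuous functions. Hence it represents $\psi$ on $C_b$ once the single number $\mu(X)$
equals $\psi(1)$, and for this it is enough to pass to a finite subcover. No continuity
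property of $\phi$ or $\psi$ has to be established. Second, if continuous functions $f_j$
decrease to $f$, one can linearize the limit functional $g\mapsto\lim_j\phi(f_j+g)$ rather
than take a limit of maximizers. This produces one measure that works for all $j$, and the
second argument of \cite{BCKT,BCK} becomes unnecessary.

The techniques behind these observations are classical. Finitely additive subgradients are
standard, see \cite{CKT}, and linearizing before looking for a measure is familiar from
Hahn--Banach proofs of Kantorovich duality such as the one in \cite{Z}. That compactness turns
finite into countable additivity goes back to Alexandroff; see \cite[III.5.13]{DS}.
Formula \eqref{mu} is an instance of Carath\'eodory's covering construction, and outer
measures underlie the usual proofs of the theorems of Riesz and Prokhorov; see
\cite{Fo,Bi} and, for recent treatments of the former, \cite{Ba,J}. The use of the limit
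functional is a version of the device behind the Mazur--Orlicz and sandwich theorems;
see \cite{S}. The contribution of this note is the resulting proof, not the statements.

Section \ref{sec2} contains the proof of \eqref{rep} for continuous functions.
Section \ref{sec3} deals with upper semicontinuous functions.

\section{Representation for continuous functions}\label{sec2}

Let $X_1,X_2,\dots$ be finitely or countably many metric spaces, not necessarily separable
or complete, and fix a metric $d$ inducing the product topology on $X=\prod_nX_n$. We write
$B_b$ for the bounded Borel functions on $X$, and $U_b$ and $C_b$ for the upper
semicontinuous and the continuous ones among them. The set of bounded Borel functions
$X_n\to\mathbb{R}_+$ is called $B^+_{b,n}$, and for $g_n\in B^+_{b,n}$ we put
$\oplus g(x):=\sum_ng_n(x_n)$. Throughout, $\phi_n:B^+_{b,n}\to\mathbb{R}_+$ are mappings
that are tight in the sense that
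\begin{equation}\label{tight}
\inf\{\phi_n(m1_{K_n^c}) : K_n\subseteq X_n\text{ compact}\}=0\quad\text{for all }m>0.
\end{equation}
We rely on two textbook facts.
\begin{itemize}
\item \emph{Hahn--Banach theorem} \cite[Theorem III.5]{RS}. If $p$ is a real-valued convex
function on a real vector space and $p(0)=0$, there is a linear functional $\psi\le p$.
\item \emph{Carath\'eodory's criterion} \cite[Theorem 1.11 and Proposition 11.16]{Fo}.
If an outer measure $\mu$ on a metric space satisfies $\mu(A)+\mu(B)\le\mu(A\cup B)$ for all
sets $A,B$ at positive distance, it is countably additive on the Borel sets.
\end{itemize}

\begin{theorem}[{\cite[Theorem 2.1]{BCKT}}]\label{thm:Cb}
Assume that $\phi:B_b\to\mathbb{R}$ is increasing and convex, and that
\begin{equation}\label{marg}
\phi(f)\le\sum_n\phi_n(g_n)\quad\text{whenever } f\in B_b,\ g_n\in B^+_{b,n}
\text{ and } f\le\oplus g.
\end{equation}
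Then \eqref{rep} holds for every $f\in C_b$.
\end{theorem}

\begin{proof}
Fix $f\in C_b$. The Hahn--Banach theorem, applied to $p(g):=\phi(f+g)-\phi(f)$, gives a
linear $\psi:B_b\to\mathbb{R}$ such that
\begin{equation}\label{minor}
\psi\le\phi+c
\end{equation}
for $c:=\psi(f)-\phi(f)$. Using only linearity and \eqref{minor}, we check in (a)--(c) that
\eqref{mu} defines a $\mu\in ca^+$ with $\ang{\cdot,\mu}=\psi$ on $C_b$. Note that $\psi$ is
positive, because $-t\psi(g)\le\phi(0)+c$ for all $g\ge0$ and $t>0$.

(a) \emph{$\mu$ is a measure.} Being defined by countable covers, $\mu$ is an outer measure,
and $\mu(O)\le\psi(1_O)$ for open $O$. Sets $A,B$ at positive distance have disjoint open
neighborhoods $V,W$. An open cover $(O_i)$ of $A\cup B$ splits into the covers $(O_i\cap V)$
of $A$ and $(O_i\cap W)$ of $B$, and $\psi(1_{O_i\cap V})+\psi(1_{O_i\cap W})\le\psi(1_{O_i})$.
So $\mu\in ca^+$ by Carath\'eodory's criterion.

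(b) \emph{$\mu$ has mass $\psi(1)$.} Given $m>0$, choose compact sets $K_n$ with
$\phi_n(m1_{K_n^c})\le2^{-n}$. Then $K:=\prod_nK_n$ is compact, and \eqref{marg} with
$g_n=m1_{K_n^c}$ gives
\begin{equation}\label{K}
\phi(m1_{K^c})\le1.
\end{equation}
If open sets $O_i$ cover $X$, finitely many of them cover $K$. Hence, by \eqref{minor} and
\eqref{K},
\[
\sum_i\psi(1_{O_i})\ge\psi(1_K)\ge\psi(1)-\frac{1+c}{m}.
\]
Letting $m\to\infty$ shows that $\mu(X)=\psi(1)$.

(c) \emph{$\mu$ represents $\psi$.} For $0\le g\in C_b$ and $\delta>0$, the finite sum
$s:=\delta\sum_{i\ge1}1_{\{g>i\delta\}}$ lies between $g-\delta$ and $g$. Since the sets
$\{g>i\delta\}$ are open,
\[
\ang{g-\delta,\mu}\le\ang{s,\mu}\le\psi(s)\le\psi(g),
\]
and so $\ang{g,\mu}\le\psi(g)$. By (b), this inequality is unaffected by adding a constant to
$g$. Thus it holds for all $g\in C_b$, and replacing $g$ by $-g$ turns it into an equality.

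Now \eqref{minor} gives $\phi^*_{C_b}(\mu)\le c=\ang{f,\mu}-\phi(f)$. This proves \eqref{rep},
since $\ang{f,\nu}-\phi^*_{C_b}(\nu)\le\phi(f)$ for every $\nu\in ca^+$ by the definition of
$\phi^*_{C_b}$.
\end{proof}

\begin{remark}
Every proof has to construct a measure or quote a result that does, because
Theorem \ref{thm:Cb} contains the Riesz theorem for compact metric spaces. Indeed, if $X=X_1$
is compact and $\ell$ is a positive linear functional on $C_b$, the theorem applies to
$\phi(f):=\inf\{\ell(g):f\le g\in C_b\}$ and $\phi_1:=\phi|_{B^+_{b,1}}$, and
$\phi^*_{C_b}(\mu)<+\infty$ forces $\ang{\cdot,\mu}=\ell$.

The proof above includes this construction, which \cite{BCKT} delegates to the
Daniell--Stone theorem \cite[Theorem 4.5.2]{Du}: a positive linear functional $\psi$ on $C_b$
is given by a measure in $ca^+$ if $\psi(g_j)\downarrow0$ whenever $g_j\downarrow0$ point-wise.
If one quotes that theorem and Dini's lemma, only one line is needed beyond \eqref{minor} and
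\eqref{K}. Namely, for $1\ge g_j\downarrow0$ one eventually has $g_j\le1/m+1_{K^c}$, and so
$\lim_j\psi(g_j)\le(\psi(1)+1+c)/m$ for all $m>0$.
\end{remark}

\section{Representation for upper semicontinuous functions}\label{sec3}

Every $f\in U_b$ is the point-wise limit of a decreasing sequence in $C_b$, for instance of
$f_j(x):=\sup_{y}(f(y)-jd(x,y))$. The next identity evaluates the right side of \eqref{rep}
on $U_b$, whether or not it agrees with $\phi$.

\begin{proposition}\label{prop}
Let $\phi$ be as in Theorem \ref{thm:Cb}. If $f\in U_b$ and $f_j\downarrow f$ with
$f_j\in C_b$, then
\begin{equation}\label{id}
\max_{\mu\in ca^+}\big(\ang{f,\mu}-\phi^*_{C_b}(\mu)\big)
=\inf_{g\in C_b,\,g\ge f}\phi(g)=\lim_j\phi(f_j).
\end{equation}
\end{proposition}

\begin{proof}
Put $L:=\lim_j\phi(f_j)\ge\phi(f)$. By the definition of $\phi^*_{C_b}$,
\[
\ang{f,\nu}-\phi^*_{C_b}(\nu)\le\inf_{g\in C_b,\,g\ge f}\phi(g)\le L
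\quad\text{for all }\nu\in ca^+.
\]
It remains to find a measure for which the left side is at least $L$. For $g\in B_b$, the
sequence $\phi(f_j+g)$ decreases and is bounded below by $\phi(f+g)$. So
$p(g):=\lim_j\phi(f_j+g)-L$ is real-valued and convex with $p(0)=0$, and there is a linear
$\psi\le p$ on $B_b$. Bounding the limit by its $k$-th term, one gets
\[
\psi(g)-\psi(f_k)\le p(g-f_k)\le\phi(g)-L\quad\text{for all }g\in B_b\text{ and all }k.
\]
In particular, \eqref{minor} holds with $c=\psi(f_1)-L$. By (a)--(c) above, $\psi$ agrees on
$C_b$ with some $\mu\in ca^+$, and the last display yields
$L\le\ang{f_k,\mu}-\phi^*_{C_b}(\mu)$. The claim follows by monotone convergence as
$k\to\infty$.
\end{proof}

For the second theorem, set $\phi^*_{U_b}(\mu):=\sup_{f\in U_b}(\ang{f,\mu}-\phi(f))$.

\begin{theorem}[{\cite[Theorem 2.2]{BCKT}}]\label{thm:usc}
For $\phi$ as in Theorem \ref{thm:Cb}, the following conditions are equivalent:
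\begin{itemize}
\item[{\upshape(i)}] \eqref{rep} holds for every $f\in U_b$;
\item[{\upshape(ii)}] $\phi(f_j)\downarrow\phi(f)$ whenever $f_j\in C_b$ and
$f_j\downarrow f\in U_b$;
\item[{\upshape(iii)}] $\phi(f)=\inf\{\phi(g):g\in C_b,\ g\ge f\}$ for every $f\in U_b$;
\item[{\upshape(iv)}] $\phi^*_{C_b}=\phi^*_{U_b}$ on $ca^+$.
\end{itemize}
Whether or not they hold, the set $\Lambda_a:=\{\mu\in ca^+:\phi^*_{C_b}(\mu)\le a\}$ is
sequentially $\sigma(ca^+,C_b)$-compact for each $a\in\mathbb{R}$.
\end{theorem}

\begin{proof}
Denote the common value in \eqref{id} by $\bar\phi(f)$, so that $\bar\phi\ge\phi$ on $U_b$.
Each of (i), (ii) and (iii) states that $\bar\phi=\phi$ on $U_b$. Since
$\phi^*_{C_b}\le\phi^*_{U_b}$ in any case, (iv) states that
$\ang{f,\mu}-\phi^*_{C_b}(\mu)\le\phi(f)$ for all $f\in U_b$ and $\mu\in ca^+$, that is,
$\bar\phi\le\phi$. This proves the equivalence.

For compactness we use the tightness estimate of \cite{BCKT} and the mass bound of
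\cite{Del}. A measure $\mu$ lies in $\Lambda_a$ if and only if $\ang{g,\mu}\le a+\phi(g)$ for
all $g\in C_b$, so $\Lambda_a$ is closed. Let $m$ and $K$ be as in \eqref{K}. Testing with
$g=1$ and with the functions $m\wedge jd(\cdot,K)\uparrow m1_{K^c}$, where
$d(\cdot,\emptyset):=+\infty$, gives
\begin{equation}\label{level}
\mu(X)\le a+\phi(1)\quad\text{and}\quad\mu(K^c)\le\frac{a+1}{m}
\quad\text{for all }\mu\in\Lambda_a.
\end{equation}
By Prokhorov's theorem, a uniformly tight sequence in $ca^+$ with bounded masses has a
$\sigma(ca^+,C_b)$-convergent subsequence; see \cite[Theorem 5.1]{Bi}, after normalization,
or the next remark.
\end{proof}

\begin{remark}
Prokhorov's theorem entered only in the last sentence, and formula \eqref{mu} can replace it
there too. Let $(\mu_j)$ be a sequence in $\Lambda_a$, and for $m\in\mathbb{N}$ let $K(m)$ be
a compact set satisfying \eqref{K}. Denote by $\mathcal{V}$ the countable family of finite,
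possibly empty, unions of open balls with rational radii and centers in a fixed countable
dense subset of $\bigcup_mK(m)$. After passing to a diagonal subsequence, $\mu_j(V)$ converges
for all $V\in\mathcal{V}\cup\{X\}$. Define $\mu$ by \eqref{mu} with
$\psi(g):=\liminf_j\ang{g,\mu_j}$.

This $\psi$ is increasing, superadditive and positively homogeneous, and
$\psi(g+t)=\psi(g)+t\psi(1)$ for $t\in\mathbb{R}$. These properties suffice for (a) and, given
(b), for the inequality in (c). To verify (b), let $(O_i)$ be an open cover of $X$. By
compactness, $K(m)$ is covered by sets $V_1,\dots,V_N\in\mathcal{V}$ with $V_i\subseteq O_i$.
So \eqref{level} gives
\[
\sum_i\psi(1_{O_i})\ge\lim_j\sum_{i=1}^N\mu_j(V_i)\ge\psi(1)-\frac{a+1}{m},
\]
and $\mu(X)=\psi(1)$. Consequently, $\ang{g,\mu}\le\liminf_j\ang{g,\mu_j}$ for all $g\in C_b$.
Applied to $g$ and $-g$, this shows that $\mu_j\to\mu$ in $\sigma(ca^+,C_b)$.
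\end{remark}

\end{document}
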